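\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
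\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{A Uniform Breit--Wigner Formula for One-Boson\\ Scattering in the Spin-Boson Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Spin-Boson model, a two-level atom is coupled with strength $g$ to a quantized scalar field. For massive bosons, Ballesteros, Deckert, Faupin and H\"anle compared the one-boson transition coefficients of fixed wave packets with a Lorentzian. Their remainder is $O(g^{7/3}|\log g|)$, and the excitation energy must not be a multiple of the boson mass. We remove this restriction and obtain the remainder $O(g^4)$. Our main result resolves the resonance line itself: the on-shell amplitude is a continuous function of the energy, and it equals the Lorentzian times $1+O(g^2)$, uniformly at all energies, thresholds included. Both orders are optimal. The results also hold for massless bosons without infrared regularization. The proof rests on a dissipation estimate for the Wick symbols of Heisenberg observables in a weighted $L^1$ algebra.
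\end{abstract}

\section{Introduction}

The Spin-Boson model is the simplest model of an atom that emits and absorbs field quanta. Let the atom have the levels $0<e_1$, and let the bosons have mass $m<e_1$. The interaction makes the upper level unstable, with a decay rate of order $g^2$. A boson sent towards the atom should therefore be scattered with an amplitude proportional to
\begin{equation}\label{eq:lorentz}
\frac{g^2}{(z-E)(\overline z+E)} ,
\end{equation}
where $E$ is its energy and $z$ is the complex energy of the resonance, measured from the ground state. For $N$-body Schr\"odinger operators, the link between resonances and scattering amplitudes is due to Simon \cite{simon}.

In quantum field theory, Bach, Fr\"ohlich and Pizzo \cite{bfp} expanded Rayleigh scattering amplitudes in the coupling constant. For the massless Spin-Boson model with an infrared regularization, Ballesteros, Deckert and H\"anle derived \eqref{eq:lorentz} for fixed wave packets, with a remainder $O(g^3|\log g|)$ \cite{bdh1}. They later expressed the amplitude exactly through the complex dilated resolvent \cite{bdh2}. The massive model was treated by Ballesteros, Deckert, Faupin and H\"anle \cite{bdfh} by means of Mourre theory. They obtain the remainder $O(g^{7/3}|\log g|)$ under the condition $e_1\notin m\N$, which keeps the resonance away from the multi-boson thresholds. To our knowledge these are the best available results.

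A fixed wave packet is much broader than the line. In fact, replacing $z$ by $e_1-i0$ changes the integral of \eqref{eq:lorentz} against such a packet only by $O(g^4)$. Remainders of the above size therefore determine neither the shift nor the width of the line, and one would like an estimate at each energy. We prove the following.
\begin{itemize}
\item The on-shell amplitude agrees with \eqref{eq:lorentz} up to a relative error $O(g^2)$, uniformly in $E$. In particular, the one-boson scattering operator is within $O(g^2)$ of the Breit--Wigner operator in norm.
\item For fixed wave packets the remainder is $O(g^4)$.
\item None of these orders can be improved.
\end{itemize}
All $e_1>m\geq0$ are allowed. The form factors of \cite{bdfh,bdh1,bdh2} are covered, and so is the unregularized massless one. The leading term printed in \cite{bdfh} needs a correction, which is explained in Remark~\ref{rem:sign}.

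We use neither complex dilation nor Mourre theory. Instead, we write the Heisenberg equation as a hierarchy for Wick symbols, in the spirit of the hierarchical equations of Tanimura and Kubo \cite{tk}. We solve it in a convolution algebra of the kind used by Ruelle in classical statistical mechanics \cite{ruelle}. The damping that appears at second order is that of Davies \cite{davies}. De Roeck and Kupiainen \cite{dk1,dk2} showed, by a polymer expansion, that integrable decay of the field correlations suffices to control weakly coupled dynamics for all times. Our Proposition~\ref{prop:E} is a version of their relaxation theorem. Markovian approximations valid for all times were also obtained by Merkli, with error $O(g^2)$ under analyticity assumptions \cite{merkli1} and $O(g^{1/4})$ under polynomial decay \cite{merkli2}. The new ingredient here is a Lyapunov estimate for the hierarchy, Proposition~\ref{prop:diss}. It gives sharp errors in $L^1(\mathrm dt)$, and it does not see thresholds.

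The rest of this section introduces the model, its ground state and the scattering coefficients. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:tech} collects the technical ingredients, from which the results are deduced in Section~\ref{sec:proof}. The central ingredient is proven in Section~\ref{sec:hier}, with two lemmas deferred to the appendices.

\subsection{Definition of the Spin-Boson model}

Let $\hh=L^2(\R^3)$, let $\mathcal F[\hh]$ be the bosonic Fock space with vacuum $\Omega$, and let $\mathcal H=\C^2\otimes\mathcal F[\hh]$. Inner products are antilinear in the first argument. With $\varphi_1=(1,0)^T$ and $\varphi_0=(0,1)^T$ we put
\[
\sigma_+=|\varphi_1\rangle\langle\varphi_0|,\quad \sigma_-=\sigma_+^*,\quad p=\sigma_+\sigma_-,\quad \sigma_1=\sigma_++\sigma_-,\quad \sigma_3=2p-1 .
\]
The Hamiltonian is
\[
H=K+H_f+g\,\sigma_1\Phi(f),\qquad K=e_1p,\qquad H_f=\mathrm d\Gamma(\omega),\qquad \Phi(f)=a(f)+a^*(f),
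\]
where $\omega(k)=\sqrt{k^2+m^2}$ and $g>0$. The following is assumed throughout.

\begin{assumption}\label{as1}
We have $e_1>m\ge0$. The form factor $f$ is real and radial, and $f,\omega^{-1/2}f\in\hh$. The function $r\mapsto f(r)$ lies in the Sobolev space $H^2_{\rm loc}((0,\infty))$, and $f(\sqrt{e_1^2-m^2})\neq0$.
\end{assumption}

Then $H$ is self-adjoint on $\dom(H_f)$. For $m>0$, Assumption~\ref{as1} follows from the hypotheses of \cite{bdfh}. For $h\in\hh$ we write $h_t=e^{-it\omega}h$. The spectral density and the correlation function of the field are
\[
J(E)=4\pi rEf(r)^2,\quad r=\sqrt{E^2-m^2},\qquad\quad \cC(t)=\langle f,f_t\rangle=\int e^{-itE}J(E)\dd E ,
\]
where $J(E)=0$ for $E\le m$. The uniform results need one more hypothesis.

\begin{assumption}\label{as2}
$\cC\in L^1(\R)$.
\end{assumption}

This holds if $J$ is absolutely continuous on $\R$ and $J'\in L^q$ for some $q\in(1,2]$. Indeed, $t\,\cC(t)$ then lies in $L^{q'}$ by the Hausdorff--Young inequality, and H\"older's inequality applies. In particular, for every $m\geq0$ both assumptions hold for
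\begin{equation}\label{eq:f}
f(k)=e^{-k^2/\Lambda^2}\,\omega(k)^{-\frac12+\mu},\qquad \Lambda>0,\quad\mu\ge0 .
\end{equation}
The form factor of \cite{bdfh} has $m>0$ and $\mu=0$. That of \cite{bdh1,bdh2} has $m=0$ and $0<\mu<1/2$.

Since $J$ is $C^1$ near $e_1$, we may define
\begin{equation}\label{eq:z}
\Gamma(\pm e_1)=\lim_{\eta\downarrow0}\int\frac{J(E)\dd E}{E\mp e_1-i\eta},\qquad
\Delta=\Gamma(e_1)-\Gamma(-e_1),\qquad z=e_1-g^2\Delta .
\end{equation}
Thus $z$ is the difference between the resonance and the ground state energy in second order perturbation theory. The number $\Gamma(-e_1)$ is real, and
\[
\gamma:=-\Im z=\pi g^2J(e_1)>0 .
\]
From now on $g$ is sufficiently small, and $C$ denotes positive constants that do not depend on $g$.

\subsection{Ground state}

We write $\lambda_0=\inf\sigma(H)$ and $L=H-\lambda_0$, and we let $\Psi$ be a normalized ground state. For $m>0$, analytic perturbation theory of isolated eigenvalues \cite[Ch.~VII]{kato} shows that $\Psi$ exists and that, with a suitable phase,
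\begin{equation}\label{eq:gs}
\norm{(H_f+1)(\Psi-\varphi_0\otimes\Omega)}\le Cg .
\end{equation}
For $m=0$ we assume that a ground state exists, and we use nothing else about it. By \cite[Theorem~1]{hh}, it exists for small $g$ whenever $\omega^{1/2}f\in L^2\cap L^\infty$. This includes \eqref{eq:f}.

\subsection{Scattering theory}

Let $\hh_0=C_c^\infty(\R^3\setminus\{0\})$. The following are the objects studied in \cite{bdfh}, written for a normalized ground state. The existence of the limits is recalled in the proof of Lemma~\ref{lem:red}.

\begin{definition}
For $h,l\in\hh_0$, the asymptotic one-boson states, the scattering coefficients and the transition coefficients are
\begin{gather*}
a_\pm^*(h)\Psi=\lim_{t\to\pm\infty}e^{itL}a^*(h_t)\Psi,\\
S(h,l)=\langle a_+^*(h)\Psi,a_-^*(l)\Psi\rangle,\qquad T(h,l)=S(h,l)-\langle h,l\rangle .
\end{gather*}
\end{definition}

We have $\|a_\pm^*(h)\Psi\|=\|h\|$, so $S(h,l)=\langle h,\mathbf S\,l\rangle$ for a contraction $\mathbf S$ on $\hh$.

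\section{Main results}\label{sec:main}

\begin{definition}
For $h,l\in\hh_0$ and $E>m$ we use spherical coordinates $(r,\Sigma)$ with $r=\sqrt{E^2-m^2}$ and set
\[
h_f(E)=rEf(r)\int h(r,\Sigma)\dd\Sigma,\qquad G_{h,l}(E)=\overline{h_f(E)}\,l_f(E).
\]
Both functions are extended by zero to $E\le m$. The Lorentzian amplitude is
\[
M_P(E)=\frac1{z-E}+\frac1{\overline z+E}=\frac{2\Re z}{(z-E)(\overline z+E)} .
\]
\end{definition}

\begin{theorem}[Uniform Breit--Wigner formula]\label{thm:main}
Suppose that Assumptions~\ref{as1} and \ref{as2} hold and that $g>0$ is sufficiently small. Then the limit
\begin{equation}\label{eq:M}
M(E)=\lim_{\eta\downarrow0}\big\langle\sigma_1\Psi,\big[(L-E-i\eta)^{-1}+(L+E+i\eta)^{-1}\big]\sigma_1\Psi\big\rangle
\end{equation}
exists for every $E\in\R$ and is continuous in $E$. For all $h,l\in\hh_0$,
\begin{equation}\label{eq:exact}
T(h,l)=2\pi ig^2\int G_{h,l}(E)\,M(E)\dd E .
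\end{equation}
Moreover,
\begin{equation}\label{eq:uniform}
\sup_{E\in\R}\left|\frac{M(E)}{M_P(E)}-1\right|\le Cg^2 .
\end{equation}
\end{theorem}

In kernel form, the theorem states that
\[
T(k,k')=2\pi ig^2f(k)f(k')\,\delta\big(\omega(k)-\omega(k')\big)\,M_P(\omega(k))\,\big(1+O(g^2)\big),
\]
uniformly in $k$ and $k'$. Formula \eqref{eq:exact} is the counterpart of the result of \cite{bdh2}, with boundary values in place of the dilated resolvent.

\begin{corollary}[Scattering operator]\label{cor:S}
Under the assumptions of Theorem~\ref{thm:main}, let $\Pi$ be the orthogonal projection onto the radial functions in $\hh$. Then $\mathbf S=1-\Pi+s(\omega)\Pi$ with $s=1+2\pi ig^2JM$, and
\begin{equation}\label{eq:S}
\sup_{E\ge m}\left|s(E)-\frac{E-\overline z}{E-z}\right|\le Cg^2 .
\end{equation}
\end{corollary}

The next theorem is the direct improvement of the scattering formula of \cite{bdfh}. For massive bosons it needs no hypothesis beyond Assumption~\ref{as1}.

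\begin{theorem}[Scattering formula]\label{thm:scat}
Suppose that Assumption~\ref{as1} holds, and that $m>0$ or Assumption~\ref{as2} holds. For $h,l\in\hh_0$ and sufficiently small $g>0$, we have $T(h,l)=T_P(h,l)+R(h,l)$, where
\[
T_P(h,l)=2\pi ig^2\int G_{h,l}(E)M_P(E)\dd E,\qquad |R(h,l)|\le C(h,l)\,g^4 .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $g>0$ be sufficiently small.
\begin{enumerate}
\item[(i)] Under the assumptions of Theorem~\ref{thm:main}, the suprema in \eqref{eq:uniform} and \eqref{eq:S} are at least $C^{-1}g^2$, even if they are restricted to $E\geq 2e_1$.
\item[(ii)] Under the assumptions of Theorem~\ref{thm:scat}, let $f$ be smooth and nowhere zero on $\R^3\setminus\{0\}$, as in \eqref{eq:f}. Then there is an $h\in\hh_0$, independent of $g$, with $|R(h,h)|\ge g^4$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sign}
Up to terms of order $g^4$, the integrand of $T_P$ is $-\omega(r)/r$ times the one printed in the arXiv version of \cite{bdfh}. The factor $\omega(r)/r$ is the Jacobian that relates $\delta(\omega(k)-\omega(k'))$ to $\delta(|k|-|k'|)$. The sign, which also differs from that in \cite{bdh1,bdh2}, is forced by $\|\mathbf S\|\le1$, since this implies $\Re T(h,h)\le0$. For this reason we derive the reduction formula anew in Lemma~\ref{lem:red}. Our comparisons with earlier remainders refer to the corrected leading term.
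\end{remark}

\begin{remark}
Assumption~\ref{as2} cannot simply be dropped from Theorem~\ref{thm:main}. For $m>0$, the form factor $|k|^{-1}e^{-k^2}$ satisfies Assumption~\ref{as1}, but $J(E)\to\infty$ as $E\downarrow m$. Formula \eqref{eq:exact} and $\|\mathbf S\|\le1$ give $\pi g^2J|M|\le1$. This is incompatible with \eqref{eq:uniform} near $E=m$.
\end{remark}

\begin{remark}
The results remain true if $z$ is replaced by any $z'=z+O(g^4)$, because this multiplies $M_P$ by $1+O(g^2)$ uniformly on $\R$. We assume no analyticity of $f$, and we make no claim about a meromorphic continuation of $M$.
\end{remark}

The proof has two steps. First, $T$ is expressed through the response function
\begin{equation}\label{eq:chi}
\chi(t)=\langle\Psi,[\sigma_1(t),\sigma_1]\Psi\rangle,\qquad O(t):=e^{itH}Oe^{-itH}.
\end{equation}
Second, we show that $\chi$ solves the equation of a damped oscillator, up to a force whose $L^1$ norm is $O(g^2)$. The bound \eqref{eq:uniform} is the Fourier transform of this statement.

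\section{Technical ingredients}\label{sec:tech}

Let $\nu$ be the spectral measure of $L$ in the unit vector $\sigma_1\Psi$, and let $F(t)=\int e^{-itE}\dd\nu(E)$. Then $\chi(t)=F(t)-F(-t)=F(t)-\overline{F(t)}$. The corresponding function for the Lorentzian is
\[
\chi_P(t)=e^{-izt}-e^{i\overline zt},\qquad M_P(E)=i\int_0^\infty e^{iEt}\chi_P(t)\dd t .
\]

\subsection{Reduction to the response function}

\begin{lemma}\label{lem:red}
For $h,l\in\hh_0$, let $\zeta(t)=\int e^{itE}G_{h,l}(E)\dd E$. Then $\int(1+|t|)^{5/4}|\zeta(t)|\dd t<\infty$, and
\begin{equation}\label{eq:red}
T(h,l)=-2\pi g^2\int_0^\infty\zeta(t)\chi(t)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The functions $h_f$, $l_f$ and $G_{h,l}$ have compact support and lie in $H^2(\R)$. By the Cauchy--Schwarz inequality, their Fourier transforms are integrable against $(1+|t|)^{5/4}$. This applies to $\zeta$ and to $\langle f,h_t\rangle=\int e^{-itE}h_f(E)\dd E$.

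The commutation relations give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\,e^{itL}a^*(h_t)\Psi&=ig\langle f,h_t\rangle\, e^{itL}\sigma_1\Psi,\\
\frac{\mathrm d}{\mathrm dt}\,e^{itL}a(h_t)\Psi&=-ig\langle h_t,f\rangle\, e^{itL}\sigma_1\Psi .
\end{align*}
Hence $a^*_\pm(h)\Psi$ exists, and $e^{-itL}a_\pm^*(h)\Psi=a_\pm^*(h_t)\Psi$. As $|t|\to\infty$, $h_t$ tends weakly to zero, while $a(h_t)(H_f+1)^{-1/2}$ stays bounded. So $a(h_t)\Psi\to0$, and therefore $\langle a_\pm^*(h)\Psi,a_\pm^*(l)\Psi\rangle=\langle h,l\rangle$. Integrating the first identity over $\R$, we find
\begin{equation}\label{eq:T1}
T(h,l)=\big\langle (a_+^*(h)-a_-^*(h))\Psi,a_-^*(l)\Psi\big\rangle=-ig\int_\R\langle h_t,f\rangle\,\langle\sigma_1\Psi,a_-^*(l_t)\Psi\rangle\dd t .
\end{equation}
Integrating both identities over $(-\infty,0]$, we find
\begin{align*}
\langle\sigma_1\Psi,a_-^*(l)\Psi\rangle&=\langle a(l)\Psi,\sigma_1\Psi\rangle-ig\int_{-\infty}^0\langle f,l_s\rangle F(-s)\dd s,\\
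\langle a(l)\Psi,\sigma_1\Psi\rangle&=ig\int_{-\infty}^0\langle f,l_s\rangle F(s)\dd s .
\end{align*}
Thus $\langle\sigma_1\Psi,a_-^*(l)\Psi\rangle=-ig\int_0^\infty\langle f,l_{-s}\rangle\chi(s)\dd s$. We insert this into \eqref{eq:T1}, with $l_t$ in place of $l$. Plancherel's theorem gives $\int\langle h_t,f\rangle\langle f,l_{t-s}\rangle\dd t=2\pi\zeta(s)$, and \eqref{eq:red} follows.
\end{proof}

\subsection{The oscillator equation}

We introduce the differential operator
\[
P=\Big(\frac{\mathrm d}{\mathrm dt}+iz\Big)\Big(\frac{\mathrm d}{\mathrm dt}-i\overline z\Big)=\frac{\mathrm d^2}{\mathrm dt^2}+2\gamma\frac{\mathrm d}{\mathrm dt}+|z|^2 ,
\]
which annihilates $\chi_P$. The next proposition is the core of the paper. It is proven in Section~\ref{sec:hier}.

\begin{proposition}\label{prop:osc}
Under Assumptions~\ref{as1} and \ref{as2}, we have $\langle\Psi,p\Psi\rangle\le Cg^2$. The function $\chi$ is $C^2$, the functions $\chi,\chi',\chi''$ are integrable on $[0,\infty)$, and
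\[
\int_0^\infty|P\chi(t)|\dd t\le Cg^2 .
\]
\end{proposition}

\subsection{Concentration of the spectral measure}

Since $\sigma_1$ commutes with the interaction, we have $(L-e_1)\sigma_1\Psi=-2e_1\sigma_-\Psi$. Consequently,
\begin{equation}\label{eq:mom}
\int(E-e_1)\dd\nu=-2e_1\langle\Psi,p\Psi\rangle,\qquad\int(E-e_1)^2\dd\nu=4e_1^2\langle\Psi,p\Psi\rangle .
\end{equation}
Under the assumptions of Theorem~\ref{thm:scat}, both moments are $O(g^2)$, by \eqref{eq:gs} or by Proposition~\ref{prop:osc}. In particular,
\begin{equation}\label{eq:init}
\chi(0)=\chi_P(0)=0,\qquad\chi'(0)=-2i\int E\dd\nu=-2i\Re z+O(g^2)=\chi_P'(0)+O(g^2).
\end{equation}
The following lemma does not use Assumption~\ref{as2}.

\begin{lemma}\label{lem:conc}
If $m>0$, then $|\chi(t)-\chi_P(t)|\le Cg^2(1+t)^{5/4}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $g^2\le x\le1$, put $q=f/(\omega-e_1-ix)$. Since $J$ is integrable, and $C^1$ near $e_1$, we have $\|q\|^2\le C/x$ and $|\langle f,q\rangle|\le C$. The vector $\psi=\sigma_+\Psi-g\,a^*(q)\Psi$ satisfies
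\[
(L-e_1)\psi=-g\big(\sigma_3\Phi(f)+a^*(f)\big)\Psi-igx\,a^*(q)\Psi-g^2\langle f,q\rangle\sigma_1\Psi .
\]
The operator $\sigma_3\Phi(f)+a^*(f)$ annihilates $\varphi_0\otimes\Omega$. Hence \eqref{eq:gs} yields
\[
\|(L-e_1)\psi\|\le Cg\sqrt x,\qquad\|\psi-\sigma_1\Psi\|\le Cg/\sqrt x .
\]
By the spectral theorem, $\nu(\{|E-e_1|>x\})\le Cg^2/x$. For $0<x<g^2$ this bound is trivial. Together with the second moment in \eqref{eq:mom}, it implies $\int|E-e_1|^{5/4}\dd\nu\le Cg^2$.

The inequality $|e^{-iy}-1+iy|\le2|y|^{5/4}$ for real $y$ and the first moment in \eqref{eq:mom} now give $|F(t)-e^{-ie_1t}|\le Cg^2(1+t)^{5/4}$. Finally, $|e^{-izt}-e^{-ie_1t}|\le Cg^2t$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix element in \eqref{eq:M} equals $i\int_0^\infty e^{iEt-\eta t}\chi(t)\dd t$. By Proposition~\ref{prop:osc}, $\chi$ is integrable. So the limit exists, is continuous, and equals
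\begin{equation}\label{eq:MFT}
M(E)=i\int_0^\infty e^{iEt}\chi(t)\dd t .
\end{equation}
Formula \eqref{eq:exact} follows from \eqref{eq:red} and Fubini's theorem. Integrating by parts and using $\chi(0)=0$, we obtain
\[
(z-E)(\overline z+E)\,M(E)=i\chi'(0)+i\int_0^\infty e^{iEt}P\chi(t)\dd t .
\]
By \eqref{eq:init} and Proposition~\ref{prop:osc}, the right-hand side is $2\Re z+O(g^2)$, uniformly in $E$. This is \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
We have $h_f=(\Pi h)_f$. For radial $h$ and $l$, we have $G_{h,l}(E)\dd E=J(E)\overline{h(r)}\,l(r)\,4\pi r^2\dd r$. So the formula for $\mathbf S$ is a restatement of \eqref{eq:exact}. Next,
\begin{equation}\label{eq:sdiff}
\begin{split}
s(E)-\frac{E-\overline z}{E-z}=2\pi ig^2\bigg[&\frac{J(E)-J(e_1)}{z-E}+\frac{J(E)}{\overline z+E}\\
&+J(E)\big(M(E)-M_P(E)\big)\bigg].
\end{split}
\end{equation}
The function $J$ is bounded by Assumption~\ref{as2}, and it is $C^1$ near $e_1$. Moreover, $|z-E|\ge C^{-1}(|E-e_1|+g^2)$. In particular $|M_P|\le Cg^{-2}$, so $|M-M_P|\le C$. Hence all three terms in the bracket are bounded.
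\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
By Lemma~\ref{lem:red},
\[
R(h,l)=-2\pi g^2\int_0^\infty\zeta(t)\big(\chi(t)-\chi_P(t)\big)\dd t .
\]
If $m>0$, we apply Lemma~\ref{lem:conc}. If Assumption~\ref{as2} holds, let $\phi=\chi_P/\chi_P'(0)$ be the fundamental solution of $P$. It satisfies $|\phi|\le1/\Re z$ on $[0,\infty)$, and
\[
\chi(t)-\chi_P(t)=\big(\chi'(0)-\chi_P'(0)\big)\phi(t)+\int_0^t\phi(t-s)P\chi(s)\dd s .
\]
This is $O(g^2)$ uniformly in $t\geq0$, by \eqref{eq:init} and Proposition~\ref{prop:osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The measure $\nu$ has a second moment of order $g^2$, whereas the Lorentzian has none. To exploit this, use \eqref{eq:mom} to choose $C_1$ with $\pi\int(E-e_1)^2\dd\nu\le C_1g^2$. As $g\to0$,
\[
g^{-2}(E-e_1)^2\Im M_P(E)=\frac{4\pi J(e_1)\,(\Re z)\,E\,(E-e_1)^2}{|z-E|^2|z+E|^2}\longrightarrow\frac{4\pi J(e_1)\,e_1E}{(E+e_1)^2},
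\]
locally uniformly on $(e_1,\infty)$. The limit is not integrable at infinity. So there is a function $\vartheta\in C_c^\infty((2e_1,\infty))$ with $0\le\vartheta\le1$ such that $G(E)=\vartheta(E)^2(E-e_1)^2$ satisfies
\begin{equation}\label{eq:lower}
\int G\,\Im M_P\dd E-\pi\int G\dd\nu\ge g^2
\end{equation}
for all small $g$.

(i) By \eqref{eq:M} and Stone's formula, $\pi\dd\nu=\Im M\dd E$ on $(0,\infty)$. On the support of $G$, the function $M_P$ is bounded uniformly in $g$. Hence \eqref{eq:lower} gives the lower bound for \eqref{eq:uniform}. For fixed $E>e_1$, the bracket in \eqref{eq:sdiff} converges to
\[
\frac{2e_1J(E)-(e_1+E)J(e_1)}{e_1^2-E^2}.
\]
Since $J$ is bounded, this is nonzero for large $E$. This gives the lower bound for \eqref{eq:S}.

(ii) Let $h=\vartheta(\omega)(\omega-e_1)f/J(\omega)\in\hh_0$. Then $G_{h,h}=G$. We have $\zeta(-t)=\overline{\zeta(t)}$ and $\chi(-t)=\overline{\chi(t)}$, so \eqref{eq:red} gives
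\[
\Re T(h,h)=-\pi g^2\int_\R\zeta\chi\dd t=-2\pi^2g^2\int G\dd\nu .
\]
On the other hand, $\Re T_P(h,h)=-2\pi g^2\int G\,\Im M_P\dd E$. By \eqref{eq:lower}, $\Re R(h,h)\ge2\pi g^4$.
\end{proof}

\section{The hierarchy of Wick symbols and the oscillator equation}\label{sec:hier}

In this section we prove Proposition~\ref{prop:osc}. Assumptions~\ref{as1} and \ref{as2} are in force.

We describe an observable by functions of $n$ times, one for each field operator in its Wick expansion. The free evolution shifts these times towards zero, and the $L^1$ norm decreases by the flux through the boundary. Contractions in the interaction act only on this boundary, so the flux pays for them. New field operators arise only from commutators with $\sigma_1$, which vanish on the identity matrix. The other matrix components are damped by the golden rule, and this damping pays for the new field operators.

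\subsection{A Banach algebra}

Let $X=[0,\infty)\times\{+,-\}$, with the product of Lebesgue and counting measure. For $x=(t,\varepsilon)$ we write $x+s=(t+s,\varepsilon)$. On $X^n$, adding $s$ shifts every entry. We fix the weight
\[
\rho=7g .
\]
Let $\cA$ be the space of sequences $y=(y_n)_{n\ge0}$, with $y_0\in\C$ and $y_n\in L^1(X^n)$ symmetric, such that
\[
\|y\|=\sum_{n\ge0}\frac{\rho^n}{n!}\|y_n\|_{L^1(X^n)}<\infty .
\]
With the product
\[
(y\tilde y)_n(x_1,\dots,x_n)=\sum_{N\subset\{1,\dots,n\}}y_{|N|}(x_N)\,\tilde y_{n-|N|}(x_{N^c}),
\]
$\cA$ is a commutative unital Banach algebra. We regard numbers as elements of degree zero and functions in $L^1(X)$ as elements of degree one. Thus \emph{a fixed function in $L^1(X)$ has norm $O(g)$ in $\cA$}. An example is
\[
c(t,\pm)=\cC(\pm t).
\]

Define the shift $(U_sy)_n(x)=y_n(x+s)$. For almost every $s\ge0$, define also
\begin{equation}\label{eq:trace}
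(\partial_\varepsilon U_sy)_n(x)=y_{n+1}\big((s,\varepsilon),x+s\big),\qquad\varepsilon=\pm .
\end{equation}
We abbreviate $|\partial y|=\|\partial_+y\|+\|\partial_-y\|$.

\begin{lemma}\label{lem:shift}
The $U_s$ form a strongly continuous semigroup of algebra homomorphisms, and $U_sy\to y_0$ as $s\to\infty$. We have
\begin{equation}\label{eq:flux}
\|U_sy\|+\rho\int_0^s|\partial U_ry|\dd r=\|y\| .
\end{equation}
Let $D$ be the generator. For $y\in\dom(D)$, the function $s\mapsto\partial_\pm U_sy$ is continuous with values in $\cA$, and its value $\partial_\pm y$ at $s=0$ is a $D$-bounded function of $y$. The domain $\dom(D)$ is a subalgebra, on which $D$ and $\partial_\pm$ obey the Leibniz rule.
\end{lemma}

\begin{proof}
Split $X^{n+1}$ according to which time is the smallest, and call that time $r$. By symmetry,
\[
\|y\|=|y_0|+\rho\int_0^\infty|\partial U_ry|\dd r .
\]
So $y\mapsto(y_0,\partial_+U_\cdot\, y,\partial_-U_\cdot\, y)$ is an isomorphism of $\cA$ onto $\C\oplus L^1(\R_+;\cA)^2$. It turns $U_s$ into the left translation on $L^1(\R_+;\cA)$, and hence $\dom(D)$ into $\C\oplus W^{1,1}(\R_+;\cA)^2$. This proves all analytic statements.

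The shift is clearly multiplicative, which gives the Leibniz rule for $D$. The product formula gives
\[
\partial_\varepsilon U_s(y\tilde y)=(\partial_\varepsilon U_sy)\,U_s\tilde y+(U_sy)\,\partial_\varepsilon U_s\tilde y
\]
for almost every $s$, and we let $s\to0$.
\end{proof}

\subsection{The hierarchy}

Let $\cB$ be the space of $2\times2$ matrices over $\cA$, normed by the sum of the norms of the entries. The operators $U_s$, $D$ and $\partial_\pm$ act entrywise. For $Y\in\cB$ we put $Y^\circ=Y-Y_{22}\,1$, where $Y_{22}$ is the lower right entry. Then $[A,Y]=[A,Y^\circ]$ for every constant matrix $A$. On $\dom(D)$ we define
\begin{equation}\label{eq:L}
\cL=D+B,\qquad BY=i[K,Y]+igc\,[\sigma_1,Y]+ig\big(\sigma_1\partial_-Y-(\partial_+Y)\sigma_1\big).
\end{equation}
Note that
\begin{equation}\label{eq:B}
\|BY\|\le C\|Y^\circ\|+g|\partial Y| .
\end{equation}

We use the Miyadera--Voigt theorem \cite[Corollary~III.3.16]{en}. It states that $D+B$, with domain $\dom(D)$, generates a strongly continuous semigroup if $B$ is $D$-bounded and $\int_0^{t_0}\|BU_rY\|\dd r\le\beta\|Y\|$ on $\dom(D)$ for some $t_0>0$ and $\beta<1$. By \eqref{eq:flux} and \eqref{eq:B}, this holds with $\beta=Ct_0+1/7$. We denote the semigroup by $e^{t\cL}$.

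To connect it with the Heisenberg evolution, let $\Exp(h)=\sum_n a^*(h)^n\Omega/n!$. The Wick symbol of a bounded operator $O$ on $\mathcal H$ is the matrix-valued function given by
\[
\langle\varphi',O[h',h]\varphi\rangle=e^{-\langle h',h\rangle}\big\langle\varphi'\otimes\Exp(h'),O\,\varphi\otimes\Exp(h)\big\rangle .
\]
It is entire in $h$ and anti-entire in $h'$. For $x_j=(t_j,\varepsilon_j)\in X$ we set
\begin{equation}\label{eq:symbol}
\widehat O_n(x_1,\dots,x_n)=\frac{\partial^n}{\partial w_1\cdots\partial w_n}\,O\Big[\sum_{\varepsilon_j=-}\overline{w_j}f_{t_j},\sum_{\varepsilon_j=+}w_jf_{t_j}\Big]\bigg|_{w=0}.
\end{equation}
For a constant matrix $A$ we have $\widehat A=A$, and the symbol of $[O,A]$ is $[\widehat O,A]$. The following lemma is proven in Appendix~\ref{app:symbol}.

\begin{lemma}\label{lem:symbol}
If $O$ is bounded and $\widehat O\in\dom(D)\subset\cB$, then $\widehat{O(t)}=e^{t\cL}\widehat O$ for all $t\ge0$.
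\end{lemma}

\subsection{Approximate eigenvectors}

We remove the creation term in \eqref{eq:L} to first order by means of the functions
\[
u_\pm(x)=i\int_0^\infty e^{\pm ie_1s}\,c(x+s)\dd s,\qquad x\in X .
\]
The next lemma is proven in Appendix~\ref{app:u}.

\begin{lemma}\label{lem:u}
$u_\pm\in L^1(X)$.
\end{lemma}

It follows from the definition that $u_\pm\in\dom(D)$ and
\begin{equation}\label{eq:u}
Du_\pm=\mp ie_1u_\pm-ic,\qquad\partial_+u_\pm=\Gamma(\pm e_1),\qquad\partial_-u_\pm=-\overline{\Gamma(\mp e_1)} .
\end{equation}
With $\kappa=\Delta/(2e_1)$, we introduce dressed versions of $1,\sigma_-,\sigma_+,p$, together with their approximate eigenvalues:
\begin{align*}
\Theta_I&=1,&\xi_I&=0,\\
\Theta_-&=\sigma_-+gu_+\sigma_3+g^2\kappa\,\sigma_+,&\xi_-&=-iz,\\
\Theta_+&=\sigma_+-gu_-\sigma_3+g^2\overline\kappa\,\sigma_-,&\xi_+&=i\overline z,\\
\Theta_p&=p+g(u_-\sigma_--u_+\sigma_+),&\xi_p&=-2\gamma .
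\end{align*}
Each $\Theta_\alpha$ differs from its undressed version by $O(g^2)$ in $\cB$, and $|\partial\Theta_\alpha|\le Cg$.

\begin{lemma}\label{lem:quasi}
Let $W_\alpha=\cL\Theta_\alpha-\xi_\alpha\Theta_\alpha$. Then $W_I=0$, and $\|W_\alpha\|\le Cg^4$ for $\alpha\in\{-,+,p\}$.
\end{lemma}

\begin{proof}
Clearly $\cL1=0$. We use the relations
\begin{gather*}
[K,\sigma_\pm]=\pm e_1\sigma_\pm,\qquad[\sigma_1,\sigma_\pm]=\mp\sigma_3,\\
[\sigma_1,p]=\sigma_1\sigma_3=-\sigma_3\sigma_1=\sigma_--\sigma_+ .
\end{gather*}
By \eqref{eq:u}, the boundary term $ig(\sigma_1\partial_-\Theta_\alpha-(\partial_+\Theta_\alpha)\sigma_1)$ equals
\begin{align*}
ig^2(\partial_-u_++\partial_+u_+)(\sigma_--\sigma_+)&=ig^2\Delta(\sigma_--\sigma_+)&&\text{for }\alpha=-,\\
-ig^2(\partial_-u_-+\partial_+u_-)(\sigma_--\sigma_+)&=ig^2\overline\Delta(\sigma_--\sigma_+)&&\text{for }\alpha=+,\\
ig^2\big[(\partial_-u_-+\partial_+u_+)p-(\partial_-u_++\partial_+u_-)(1-p)\big]&=-2\gamma p&&\text{for }\alpha=p .
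\end{align*}
The term $-ic$ in $Du_\pm$ cancels the creation term of the undressed matrix. The corrections $g^2\kappa\sigma_+$ and $g^2\overline\kappa\sigma_-$ cancel the terms $-ig^2\Delta\sigma_+$ and $ig^2\overline\Delta\sigma_-$, respectively. What remains is
\begin{align*}
\cL\Theta_-&=-ie_1\Theta_-+ig^2\Delta\,\sigma_-+igc\,[\sigma_1,\Theta_--\sigma_-],\\
\cL\Theta_+&=ie_1\Theta_+-ig^2\overline\Delta\,\sigma_++igc\,[\sigma_1,\Theta_+-\sigma_+],\\
\cL\Theta_p&=-2\gamma p+igc\,[\sigma_1,\Theta_p-p].
\end{align*}
Since $\|gc\|\le Cg^2$, the last term in each line is $O(g^4)$. In the terms with coefficient of order $g^2$, replacing $\sigma_-,\sigma_+,p$ by their dressed versions also costs $O(g^4)$.
\end{proof}

\subsection{The dissipation estimate}

For $Y\in\dom(D)$ we define
\[
\cD(Y)=g\,|\partial Y|+g^2\|Y^\circ\| .
\]

\begin{proposition}\label{prop:diss}
For all $Y\in\dom(D)$,
\[
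\sup_{t\ge0}\|e^{t\cL}Y\|+\int_0^\infty\cD(e^{t\cL}Y)\dd t\le C\|Y\| .
\]
\end{proposition}

\begin{proof}
Every $Y\in\cB$ has a unique expansion in $1,\sigma_-,\sigma_+,p$ with coefficients in $\cA$, and the sum of their norms is at most $2\|Y\|$. The passage to the $\Theta_\alpha$ is given by a $4\times4$ matrix $V=1+O(g^2)$ with entries in $\dom(D)$. Its inverse also has entries in $\dom(D)$, because $U_s(V^{-1})=(U_sV)^{-1}$. Thus, for small $g$, there is a unique expansion
\begin{equation}\label{eq:coord}
Y=\sum_\alpha y^\alpha\Theta_\alpha,\qquad\sum_\alpha\|y^\alpha\|\le3\|Y\|,\qquad\|\Theta_\alpha\|\le2 ,
\end{equation}
and $y^\alpha\in\dom(D)$ if $Y\in\dom(D)$.

We apply this to $Y(t)=e^{t\cL}Y$. The coefficients $y^\alpha(t)$ are $C^1$ in $\cA$ and continuous in the graph norm of $D$. By the Leibniz rules,
\[
\frac{\mathrm d}{\mathrm dt}y^\alpha=Dy^\alpha+\xi_\alpha y^\alpha+b^\alpha,
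\]
where the $b^\alpha$ are determined by
\[
\sum_\alpha b^\alpha\Theta_\alpha=\sum_{\alpha\ne I}y^\alpha W_\alpha+ig\sum_\alpha\big((\partial_-y^\alpha)\sigma_1\Theta_\alpha-(\partial_+y^\alpha)\Theta_\alpha\sigma_1\big).
\]
Lemma~\ref{lem:quasi} and \eqref{eq:coord} imply
\[
\sum_\alpha\|b^\alpha\|\le Cg^4\sum_{\alpha\ne I}\|y^\alpha\|+6g\sum_\alpha|\partial y^\alpha| .
\]
As $\delta\downarrow0$, we have $y^\alpha(t+\delta)=(1+\delta\xi_\alpha)U_\delta y^\alpha(t)+\delta b^\alpha(t)+o(\delta)$. By \eqref{eq:flux}, the upper right derivative of $\|y^\alpha(t)\|$ is therefore at most
\[
(\Re\xi_\alpha)\|y^\alpha\|-\rho\,|\partial y^\alpha|+\|b^\alpha\| .
\]
Now $\rho=7g$, and $\Re\xi_\alpha\le-\gamma=-\pi J(e_1)g^2$ for $\alpha\ne I$. Summing over $\alpha$, we obtain for small $g$ that
\begin{equation}\label{eq:lyap}
\frac{\mathrm d^+}{\mathrm dt}\sum_\alpha\|y^\alpha\|\le-g\sum_\alpha|\partial y^\alpha|-\frac\gamma2\sum_{\alpha\ne I}\|y^\alpha\| .
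\end{equation}
On the other hand, $\Theta_I^\circ=0$, $\partial_\pm\Theta_I=0$ and $|\partial\Theta_\alpha|\le Cg$. Hence
\[
\cD(Y(t))\le2g\sum_\alpha|\partial y^\alpha|+Cg^2\sum_{\alpha\ne I}\|y^\alpha\| .
\]
Integrating \eqref{eq:lyap} and using \eqref{eq:coord} completes the proof.
\end{proof}

By density, $\|e^{t\cL}\|\le C$ on all of $\cB$. We next show that the ground state defines a bounded functional on $\cB$.

\begin{proposition}\label{prop:E}
There is a linear functional $\E$ on $\cB$ with the following properties.
\begin{enumerate}
\item[(i)] $|\E(Y)|\le C\|Y\|$ for $Y\in\cB$, and $\E(\cL Y)=0$ for $Y\in\dom(D)$.
\item[(ii)] $\langle\Psi,O\Psi\rangle=\E(\widehat O)$ for every bounded $O$ with $\widehat O\in\dom(D)$.
\item[(iii)] $\langle\Psi,p\Psi\rangle\le Cg^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Y\in\dom(D)$ and $Y(t)=e^{t\cL}Y$. By \eqref{eq:B} and Proposition~\ref{prop:diss}, $\|BY(t)\|$ is integrable. Since $U_s$ converges strongly to the projection onto degree zero, the right-hand side of
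\begin{equation}\label{eq:duhamel}
Y(t)=U_tY+\int_0^tU_{t-r}BY(r)\dd r
\end{equation}
converges in $\cB$ to a constant matrix. As $\|Y(t)^\circ\|$ is integrable, this matrix is a multiple $\E(Y)1$ of the identity. The functional $\E$ extends to $\cB$ with norm at most $C$. It is invariant under $e^{t\cL}$, so it annihilates $\cL Y$.

(ii) Let $\hh_f$ be the closed span of $\{f_t:t\in\R\}$. In the factorization $\mathcal F[\hh]=\mathcal F[\hh_f]\otimes\mathcal F[\hh_f^\perp]$, the second factor carries a free field whose only ground state is the vacuum. Hence $\Psi\in\C^2\otimes\mathcal F[\hh_f]$.

For any $h\in\hh$, the function $t\mapsto\langle h,f_t\rangle$ is continuous on the closed lower half-plane and analytic in its interior. If it vanishes for $t\ge0$, it vanishes identically. So the vectors $f_t$ with $t\ge0$ already span a dense subspace of $\hh_f$.

Consider the vectors $h=\int_0^\infty\beta(t)f_t\dd t$, where $\beta$ is continuous, compactly supported and bounded by $\rho$. Differentiating $\Exp(wh)$ at $w=0$ shows that the corresponding exponential vectors are total in $\mathcal F[\hh_f]$. For two such vectors $h$ and $h'$, Taylor's formula reads
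\[
O[h',h]=\sum_{n\ge0}\frac1{n!}\int_{X^n}\widehat O_n(x_1,\dots,x_n)\prod_{j=1}^n\tilde\beta(x_j)\dd x ,
\]
where $\tilde\beta(t,+)=\beta(t)$ and $\tilde\beta(t,-)=\overline{\beta'(t)}$, and $\beta'$ is the function that defines $h'$. By Lemma~\ref{lem:symbol},
\[
\big\|O(t)[h',h]-\E(\widehat O)1\big\|\le\big\|e^{t\cL}\widehat O-\E(\widehat O)1\big\|\longrightarrow0 .
\]
The operators $O(t)$ are uniformly bounded. So $\langle\psi,O(t)\psi\rangle\to\E(\widehat O)\|\psi\|^2$ for every $\psi\in\C^2\otimes\mathcal F[\hh_f]$. For $\psi=\Psi$ the left-hand side does not depend on $t$.

(iii) By (i) and Lemma~\ref{lem:quasi}, $2\gamma\,\E(\Theta_p)=\E(W_p)=O(g^4)$. Since $\|\Theta_p-p\|\le Cg^2$, we get $\E(p)=O(g^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:osc}}

The bound on $\langle\Psi,p\Psi\rangle$ has just been proven. For $Y\in\cB$ we put
\[
Y(t)=e^{t\cL}Y,\qquad\chi_Y(t)=\E\big([Y(t),\sigma_1]\big).
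\]
Lemma~\ref{lem:symbol} and Proposition~\ref{prop:E}~(ii) show that $\chi=\chi_{\sigma_1}$ on $[0,\infty)$. We write $\|\cdot\|_1$ for the norm of $L^1([0,\infty))$.

\medskip\noindent\emph{Step 1: bounds for general $Y$.}
Let $Y\in\dom(D)$, let $A$ be a constant matrix, and let $\tilde A=[\sigma_1,A]$. From \eqref{eq:L},
\[
\cL[Y,A]=[\cL Y,A]+\big[Y,i[K,A]\big]+ig\Big(c\,[Y,\tilde A]+(\partial_+Y)\tilde A-\tilde A\,\partial_-Y\Big).
\]
The last term has norm at most $C\|\tilde A\|\,\cD(Y)$. Applying $\E$, we obtain
\begin{equation}\label{eq:left}
\Big|\E\big([\cL Y,A]\big)+\E\big(\big[Y,i[K,A]\big]\big)\Big|\le C\|\tilde A\|\,\cD(Y).
\end{equation}
We use this first with $A=\sigma_1$, for which $\tilde A=0$. We then use it with $A=A_1:=i[K,\sigma_1]$, for which $i[K,A_1]=-e_1^2\sigma_1$. It follows that $\chi_Y$ is $C^2$, with
\[
\chi_Y'(t)=-\E\big([Y(t),A_1]\big),\qquad\big|\chi_Y''(t)+e_1^2\chi_Y(t)\big|\le C\,\cD(Y(t)).
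\]
In particular, $|\chi_Y|$ and $|\chi_Y'|$ are bounded by $C\|Y(t)^\circ\|$. Proposition~\ref{prop:diss} now yields
\begin{equation}\label{eq:rough}
\|\chi_Y\|_1+\|\chi_Y'\|_1\le Cg^{-2}\|Y\|
\end{equation}
and $\|\chi_Y''+e_1^2\chi_Y\|_1\le C\|Y\|$. The coefficients of $P$ differ from those of $\frac{\mathrm d^2}{\mathrm dt^2}+e_1^2$ by $O(g^2)$. Therefore
\begin{equation}\label{eq:PY}
\|P\chi_Y\|_1\le C\|Y\|,\qquad Y\in\dom(D).
\end{equation}
By density, the formula for $\chi_Y'$ and the bound \eqref{eq:rough} hold for every $Y\in\cB$. Taking $Y=\sigma_1$ proves the claimed regularity and integrability of $\chi$.

\medskip\noindent\emph{Step 2: the gain of $g^2$.}
We write $\sigma_1=\Theta_-+\Theta_++Y_*$, where $Y_*\in\dom(D)$ and $\|Y_*\|\le Cg^2$. By \eqref{eq:PY}, $\|P\chi_{Y_*}\|_1\le Cg^2$. By the definition of $W_\pm$, we have $\chi_{\Theta_\pm}'-\xi_\pm\chi_{\Theta_\pm}=\chi_{W_\pm}$. Since $P=(\frac{\mathrm d}{\mathrm dt}-\xi_-)(\frac{\mathrm d}{\mathrm dt}-\xi_+)$, this gives
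\[
P\chi_{\Theta_\pm}=\chi_{W_\pm}'-\xi_\mp\chi_{W_\pm}.
\]
By \eqref{eq:rough} and Lemma~\ref{lem:quasi}, the $L^1$ norm of the right-hand side is at most $Cg^{-2}g^4$. Adding the three contributions, we obtain $\|P\chi\|_1\le Cg^2$. \qed

\appendix

\section{Evolution of Wick symbols}\label{app:symbol}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
We show that $\widehat{O(t)}$ solves \eqref{eq:duhamel} pointwise, and then we prove uniqueness.

We have $\|O[h',h]\|\le\|O\|e^{\|h\|^2+\|h'\|^2}$. Cauchy's estimate on the polydisc $|w_j|\le n^{-1/2}$ shows that the continuous functions \eqref{eq:symbol} satisfy
\begin{equation}\label{eq:cauchy}
\sup_{X^n}\|\widehat O_n\|\le\|O\|\,(C\sqrt n)^n,\qquad n\geq1 .
\end{equation}
For $h,h'\in\dom(\omega)$, the exponential vectors lie in $\dom(H_f)$. Differentiating $r\mapsto O(r)[h'_{t-r},h_{t-r}]$ gives
\[
O(t)[h',h]=O[h'_t,h_t]+i\int_0^t\big[K+g\sigma_1\Phi(f),O(r)\big][h'_{t-r},h_{t-r}]\dd r ,
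\]
where the commutator is understood as a form. By continuity this identity holds for all $h,h'\in\hh$. Next, $\Phi(f)\Exp(h)=\langle f,h\rangle\Exp(h)+\frac{\mathrm d}{\mathrm dw}\Exp(h+wf)|_{w=0}$. Hence, with $w$ real,
\begin{align*}
(O\Phi(f))[h',h]&=\big(\langle f,h\rangle+\langle h',f\rangle\big)O[h',h]+\tfrac{\mathrm d}{\mathrm dw}O[h',h+wf]\big|_{w=0},\\
(\Phi(f)O)[h',h]&=\big(\langle f,h\rangle+\langle h',f\rangle\big)O[h',h]+\tfrac{\mathrm d}{\mathrm dw}O[h'+wf,h]\big|_{w=0}.
\end{align*}
In the notation \eqref{eq:symbol}, the right-hand sides are $c\widehat O+\partial_+\widehat O$ and $c\widehat O+\partial_-\widehat O$. Here $\partial_\pm$ is evaluation of one variable at $(0,\pm)$, which agrees with Lemma~\ref{lem:shift} on continuous elements of $\dom(D)$. Thus $\widehat{O(t)}$ solves \eqref{eq:duhamel} pointwise, with initial value $\widehat O$.

Let $Z(t)=\widehat{O(t)}-e^{t\cL}\widehat O$ and $b(t)=BZ(t)$. Then
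\begin{equation}\label{eq:Z}
Z(t)=\int_0^tU_{t-r}b(r)\dd r,\qquad\partial_\pm Z(t)=\int_0^t\partial_\pm U_{t-r}b(r)\dd r ,
\end{equation}
the second identity holding for almost every $t$. For the contribution of $\widehat{O(t)}$, the second identity is an evaluation of continuous functions. For the contribution of the semigroup, apply the bounded operator $\delta^{-1}\int_0^\delta\partial_\pm U_s\dd s$ to \eqref{eq:duhamel}, and let $\delta\downarrow0$ using the continuity of translations in $L^1$.

For $\tau>0$, let $\|\cdot\|_\tau$ and $|\partial\,\cdot|_\tau$ be defined as before, but with all times integrated over $[0,\tau]$ only. By \eqref{eq:cauchy}, these seminorms of $Z(t)$ are finite and locally bounded in $t$. The seminorm $\|\cdot\|_\tau$ is submultiplicative, so \eqref{eq:B} holds for it. The proof of \eqref{eq:flux} gives
\[
\|U_sy\|_{\tau-s}+\rho\int_0^s|\partial U_ry|_{\tau-r}\dd r=\|y\|_\tau,\qquad 0\le s\le\tau .
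\]
Combining this with \eqref{eq:Z}, we obtain for $t\le\tau$ that
\begin{align*}
\|Z(t)\|_{\tau-t}+\rho\int_0^t|\partial Z(r)|_{\tau-r}\dd r&\le\int_0^t\|b(r)\|_{\tau-r}\dd r\\
&\le\int_0^t\big(C\|Z(r)\|_{\tau-r}+g|\partial Z(r)|_{\tau-r}\big)\dd r .
\end{align*}
Since $\rho>g$, Gronwall's lemma gives $\|Z(t)\|_{\tau-t}=0$. As $\tau$ is arbitrary, $Z=0$.
\end{proof}

\section{Integrability of the dressing functions}\label{app:u}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
We have $u_\pm(t,-)=-\overline{u_\mp(t,+)}$, so it suffices to treat $u_\pm(t,+)$. Write $J=J_1+J_2$ with $J_1=\vartheta J$, where $\vartheta\in C_c^\infty((m,\infty))$ equals one near $e_1$. Let $\cC=\cC_1+\cC_2$ be the corresponding decomposition.

Since $J_1\in H^2(\R)$, the function $(1+|t|)\,\cC_1(t)$ is integrable. Its contribution to $u_\pm(t,+)$ is bounded by $\int_t^\infty|\cC_1|$, which is integrable on $[0,\infty)$.

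It follows also that $\cC_2\in L^1(\R)$. The function $J_2$ vanishes near $\pm e_1$. Inserting a factor $e^{-\eta s}$ and letting $\eta\downarrow0$, we see that the contribution of $\cC_2$ equals
\[
\int\frac{e^{-itE}J_2(E)}{E\mp e_1}\dd E .
\]
On the support of $J_2$, the function $(E\mp e_1)^{-1}$ coincides with an element of $H^1(\R)$, which is the Fourier transform of an integrable function. So this contribution is the convolution of $\cC_2$ with an integrable function, and it is integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfp} V.~Bach, J.~Fr\"ohlich and A.~Pizzo, \emph{An infrared-finite algorithm for Rayleigh scattering amplitudes, and Bohr's frequency condition}, Commun. Math. Phys. \textbf{274} (2007), 457--486.

\bibitem{bdfh} M.~Ballesteros, D.-A.~Deckert, J.~Faupin and F.~H\"anle, \emph{One-boson scattering processes in the massive Spin-Boson model}, J. Math. Anal. Appl. \textbf{489} (2020), 124094; arXiv:1810.09135.

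\bibitem{bdh1} M.~Ballesteros, D.-A.~Deckert and F.~H\"anle, \emph{Relation between the resonance and the scattering matrix in the massless Spin-Boson model}, Commun. Math. Phys. \textbf{370} (2019), 249--290; arXiv:1801.04843.

\bibitem{bdh2} M.~Ballesteros, D.-A.~Deckert and F.~H\"anle, \emph{One-boson scattering processes in the massless Spin-Boson model -- a non-perturbative formula}, arXiv:1907.03013.

\bibitem{davies} E.~B.~Davies, \emph{Markovian master equations}, Commun. Math. Phys. \textbf{39} (1974), 91--110.

\bibitem{dk1} W.~De~Roeck and A.~Kupiainen, \emph{`Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion}, arXiv:1005.1080.

\bibitem{dk2} W.~De~Roeck and A.~Kupiainen, \emph{Approach to ground state and time-independent photon bound for massless spin-boson models}, arXiv:1109.5582.

\bibitem{en} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

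\bibitem{hh} D.~Hasler and I.~Herbst, \emph{Ground states in the spin boson model}, Ann. Henri Poincar\'e \textbf{12} (2011), 621--677; arXiv:1003.5923.

\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{merkli1} M.~Merkli, \emph{Quantum Markovian master equations: resonance theory shows validity for all time scales}, arXiv:1908.01984.

\bibitem{merkli2} M.~Merkli, \emph{Dynamics of open quantum systems II, Markovian approximation}, arXiv:2105.00023.

\bibitem{ruelle} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{simon} B.~Simon, \emph{Resonances in $n$-body quantum systems with dilatation analytic potentials and the foundations of time-dependent perturbation theory}, Ann. of Math. \textbf{97} (1973), 247--274.

\bibitem{tk} Y.~Tanimura and R.~Kubo, \emph{Time evolution of a quantum system in contact with a nearly Gaussian-Markoffian noise bath}, J. Phys. Soc. Jpn. \textbf{58} (1989), 101--114.

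\end{thebibliography}

\end{document}
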